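# Random walk Metropolis for discontinuous targets: a diffusion limit for all coordinates, cold starts, and cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neal, Roberts and Yuen proved a diffusion limit for one coordinate of stationary random walk Metropolis on $[0,1]^d$, with uniform proposals and a product target that is smooth inside the cube. We prove a diffusion approximation for the entire vector, uniformly over bounded observables. It holds for every log-density of bounded variation and every symmetric proposal density of finite variance. The optimal acceptance rate is $e^{-2}$ if the density has no interior jump, and is strictly smaller otherwise. For smooth log-densities and bounded proposals we also treat cold starts, where we obtain a nonlinear diffusion limit and total-variation cutoff at an explicit multiple of $d^2\log d$.

## 1. Results

Let $I=[0,1]$. Let $f$ be a probability density equal to $e^g$ on $I$ and to $0$ elsewhere, and let $\pi=f^{\otimes d}$. Let $Z$ have a symmetric density $q$, with $m=\mathbb E|Z|$ and $v=\mathbb EZ^2<\infty$. Fix $l>0$ and put $\sigma=l/d$.

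The random walk Metropolis chain $(X_n)$ proposes $y=x+\sigma(Z_1,\dots,Z_d)$, with independent copies $Z_i$ of $Z$, and accepts with probability $1\wedge\pi(y)/\pi(x)$. Write $P$ for its kernel and $J(x)$ for the probability of accepting from $x$.

### Previous results

Neal, Roberts and Yuen [1, Theorem 2.1] assume that $g$ is twice differentiable with bounded derivative, that $Z$ is uniform on $[-1,1]$, and that $X_0\sim\pi$. They prove that $X_{\lfloor td^2\rfloor,1}$ converges to a reflected Langevin diffusion of speed $(l^2/3)e^{-lf^*/2}$, where $f^*=(f(0+)+f(1-))/2$. The optimal acceptance rate is $e^{-2}$.

Their Section 3 leaves open the limits for interior jumps and for nonstationary starts. In those cases they compute only the expected squared jump distance, following [2]. They also conjecture that a chain started uniformly is not trapped near the corners.

To my knowledge, [1] is still the strongest diffusion limit for this model. Related work treats other regimes:

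- The extensions [4–7] of the classical theory [3] concern asymptotically Gaussian log acceptance ratios.
- The nonstationary limits [8, 9] require smooth targets.
- The spectral gap and mixing bounds [10, 11] do not identify sharp constants.
- The spectral asymptotics [12] keep the dimension fixed.

### New results

**Throughout, $g$ has bounded variation on $I$.** Let $L\ge0$ be the self-adjoint operator on $L^2(f)$ with form $\int_I f\,(u')^2$ on $H^1(0,1)$. Let $S_s=e^{-sL}$, and let $Y$ be the associated diffusion. For smooth $g$ it solves $dY=g'(Y)\,ds+\sqrt2\,dB$ with reflection at $0$ and $1$. Interior jumps of $f$ produce skew reflection. Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $L$, with orthonormal eigenfunctions $e_0=1,e_1,\dots$.

Let $\Xi$ be a Cauchy variable with $\mathbb Ee^{i\Xi x}=e^{-|x|/2}$. With $f(0-)=f(1+)=0$, define
$$\Psi(\xi)=\frac12\sum_{x\in I}\big|f(x+)^{1/2+i\xi}-f(x-)^{1/2+i\xi}\big|^2,\qquad a(l)=\mathbb Ee^{-lm\Psi(\Xi)},\qquad \kappa=\frac{l^2v}{2}a(l).$$
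Without interior jumps, $a(l)=e^{-lmf^*}$.

**Theorem 1.** The stationary acceptance rate $\pi(J)$ tends to $a(l)$. If $n_d/d^2\to t>0$, then
$$\sup_{F:I^d\to[-1,1]}\big\|P^{n_d}F-S_{\kappa t}^{\otimes d}F\big\|_{L^2(\pi)}\longrightarrow0 .$$

**Corollary 2.**

(a) If the densities of laws $\mu_d$ with respect to $\pi$ are uniformly integrable, then $\|\mu_dP^{\lfloor td^2\rfloor}-\mu_dS_{\kappa t}^{\otimes d}\|_{TV}\to0$.

(b) If $X_0\sim\pi$, any fixed number of coordinates of $(X_{\lfloor td^2\rfloor})_{t\ge0}$ converge in the Skorokhod topology to independent stationary copies of $(Y_{\kappa t})_{t\ge0}$.

(c) The speed $\kappa$ attains its maximum over $l$. Every maximiser has $a(l)\le e^{-2}$, with equality if and only if $f$ has no interior jump.

Part (b) contains [1, Theorem 2.1], where $m=1/2$ and $v=1/3$, and settles the case of interior jumps. Part (a) shows that maximising $\kappa$ asymptotically minimises the distance of the whole chain from equilibrium, for all such starts at once.

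For cold starts, let $\mathcal B=[0,\sigma)\cup(1-\sigma,1]$ and $b(x)=\#\{i:x_i\in\mathcal B\}$.

**Theorem 3.** Suppose that $g\in C^2(I)$ and that $q$ is bounded and supported in $[-1,1]$. Let $X_0\sim\mu^{\otimes d}$, where $\mu$ is a law on $I$ whose restriction to some neighbourhood of $\{0,1\}$ has a bounded density. Start $Y$ from $\mu$, let $p_s$ be the density of $Y_s$, and put
$$\Lambda(s)=\exp\{\tfrac{lm}2(p_s(0)+p_s(1))\},\qquad s>0.$$

(a) For all $A,\varepsilon>0$, $\ \mathbb P(\max_{n\le d^A}b(X_n)\ge\varepsilon\log d)\to0$.

(b) The function $\Lambda$ is bounded. Define $\tau$ by $\int_0^{\tau(t)}\Lambda=l^2vt/2$. Any fixed number of coordinates of $(X_{\lfloor td^2\rfloor})_{t\ge0}$ converge in the Skorokhod topology to independent copies of $(Y_{\tau(t)})_{t\ge0}$.

(c) Suppose $\mu\ne f(x)\,dx$, and put
$$\lambda_*=\min\{\lambda_j:j\ge1,\ \mu(e_j)\ne0\},\qquad t_d=\frac{d^2\log d}{2\kappa\lambda_*}.$$
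Then $\|\mu^{\otimes d}P^{\lfloor\theta t_d\rfloor}-\pi\|_{TV}$ tends to $1$ for $0<\theta<1$ and to $0$ for $\theta>1$.

This covers the uniform start and every deterministic start $(x,\dots,x)$ with $0<x<1$. Part (a) proves the conjecture of [1] for $g\in C^2$. The limit in (b) is of McKean–Vlasov type, since its speed depends on its own boundary density. By (c), acceptance rate $e^{-2}$ minimises the leading constant of the mixing time over $l$. Theorem 3 is not claimed for interior jumps or unbounded proposals.

Below, $d$ is large, and $c,C$ are positive constants independent of $d$.

## 2. One-dimensional estimates

Since $f$ is bounded above and below on $I$, the min–max principle gives $\lambda_j\asymp j^2$. The span of the $e_j$ is dense in $H^1$, hence in $C(I)$. The eigenvalue equation gives
$$\varphi_j(x):=f(x)e_j'(x)=-\lambda_j\int_0^xfe_j .$$
Thus $\|e_j'\|_\infty\le C\lambda_j$, and $\varphi_j$, extended by zero, is Lipschitz on $\mathbb R$.

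Let $q_\sigma$ be the density of $\sigma Z$. On $I^2$ put
$$\rho(dx,dy)=q_\sigma(y-x)\,dx\,dy,\qquad z=(y-x)/\sigma,\qquad w_*(x,y)=f(x)\wedge f(y).$$
Bounded variation and $v<\infty$ give
$$\int(1+|z|)\,|g(y)-g(x)|\,d\rho+\int_I\mathbb P(x+\sigma Z\notin I)\,dx=O(1/d).\tag{1}$$
So $w_*\rho$ has mass $1-O(1/d)$. Normalise it to a probability $\nu$, and write $\nu(dx,dy)=\hat f(x)\,dx\,K(x,dy)$. The Markov kernel $K$ is reversible for $\hat f$, and
$$c\le\hat f\le C,\qquad \int|\hat f-f|=O(1/d),\qquad\int f^2/\hat f=1+O(1/d).\tag{2}$$

For functions of one variable, $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to $\hat f$ unless stated otherwise, and $\|\cdot\|_\infty$ is the pointwise supremum. Put
$$D(u)=\langle u,(1-K^2)u\rangle=\min_{\tilde u}\int(u(x)-\tilde u(y))^2\,d\nu .$$
The minimum is attained at $\tilde u=Ku$. Let $\Pi_N$ be the orthogonal projection onto functions constant on each of $N$ equal cells of $I$.

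**Lemma 4.** For integers $1\le N\le1/\sigma$,
$$\|u-\Pi_Nu\|_2^2\le C\,D(u)/(\sigma N)^2.\tag{3}$$
If $q$ is bounded and supported in $[-1,1]$, then also
$$\|K(u^2)\|_\infty\le C\big(N\|u\|_2^2+D(u)/(\sigma^2N)\big).\tag{4}$$

*Proof.* Let $\Gamma(x)=\int_I(u(x)-Ku(y))^2q_\sigma(y-x)\,dy$, so that $\int\Gamma\le CD(u)$. We have $\int_Iq_\sigma(y-x)\,dy\ge1/3$ on $I$. By continuity of translations in $L^1$, there is $\eta\in(0,1)$ such that
$$\int_Iq_\sigma(y-x)\wedge q_\sigma(y-x')\,dy\ge1/4\quad\text{when }|x-x'|\le2\eta\sigma.$$
For such pairs, $(u(x)-u(x'))^2\le8(\Gamma(x)+\Gamma(x'))$.

Split a cell $A$ into equal pieces of length between $\eta\sigma/2$ and $\eta\sigma$. Join two pieces $A',A''$ through uniform points of the $O(1/(N\sigma))$ intervening pieces. By Cauchy–Schwarz, the average of $(u(x)-u(x'))^2$ over $A'\times A''$ is at most $C(N\sigma^2)^{-1}\int_A\Gamma$. Averaging over both pieces and summing over cells gives (3).

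Averaging over $A''$ alone bounds the mean of $u^2$ on $A'$ by the right side of (4). This proves (4), because $K(x,\cdot)$ has density at most $C/\sigma$ and charges boundedly many pieces. ∎

## 3. Proof of Theorem 1

Let $Q=(\pi(x)\wedge\pi(y))\rho^{\otimes d}$ and $\nabla U(x,y)=d\,(U(y)-U(x))$. Define
$$\mathcal E(U,V)=d^2\langle U,(1-P)V\rangle_\pi=\tfrac12\int\nabla U\,\nabla V\,dQ,\qquad \mathcal E(U)=\mathcal E(U,U).$$
With $w_\xi(x,y)=f(x)^{1/2+i\xi}f(y)^{1/2-i\xi}$, we have
$$Q\ge(w_*\rho)^{\otimes d},\qquad Q=\mathbb E\,(w_\Xi\rho)^{\otimes d}.\tag{5}$$
The equality follows from $s\wedge t=\sqrt{st}\,e^{-|\log(s/t)|/2}$, the standard Fourier representation of the minimum kernel (see [13]). The inequality will give compactness, and the equality will identify the limit.

Put $e_\alpha=\bigotimes_ie_{\alpha_i}$ and $\lambda_\alpha=\sum_i\lambda_{\alpha_i}$, and define $L_de_\alpha=\lambda_\alpha e_\alpha$. Let $\mathcal P_R$ be the projection of $L^2(\pi)$ onto $\mathcal H_R=\operatorname{span}\{e_\alpha:\lambda_\alpha\le R\}$. For these $\alpha$, both the entries and the number of nonzero entries are bounded in terms of $R$.

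### 3.1 A tensor lemma

Fix $N$ and $k$. Let $\mathcal A$ be the set of $\alpha\in\{0,\dots,N\}^d$ with at most $k$ nonzero entries. For a complex matrix $G=(G_{ij})_{0\le i,j\le N}$, let $G^{[d]}$ be the compression of $G^{\otimes d}$ to $\ell^2(\mathcal A)$, and set
$$|G|_d=d|G_{00}|+\sqrt d\sum_{j\ge1}(|G_{0j}|+|G_{j0}|)+\sum_{i,j\ge1}|G_{ij}|.$$

**Lemma 5.** On $\{|G-\mathrm{Id}|_d\le A\}$, the map $G\mapsto G^{[d]}$ is bounded and Lipschitz from $|\cdot|_d$ to the operator norm, uniformly in $d$.

*Proof.* Let $r=(2+A)^{-1/2}$ and $T=\operatorname{diag}(1,r,\dots,r)$. For unit vectors $x=(x_0,x')$ and $y=(y_0,y')$,
$$|x^*TGTy|\le(1+\tfrac Ad)|x_0||y_0|+\tfrac{rA}{\sqrt d}(|x_0||y'|+|x'||y_0|)+r^2(1+A)|x'||y'|\le1+\tfrac{A+A^2}d,$$
by the arithmetic–geometric mean inequality. Hence $\|G^{[d]}\|\le r^{-2k}e^{A+A^2}$. The map is polynomial, so this bound on the ball of radius $A+1$ and Cauchy's estimate give the Lipschitz bound. ∎

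Call a family $u=(u_0,\dots,u_N)$ in a Hilbert space, both possibly depending on $d$, *tame* if
$$\|u_0\|^2=1+O(1/d),\qquad\|u_j\|=O(1),\qquad\langle u_j,u_0\rangle=O(1/d)\quad(j\ge1).$$
For $\mathbf c\in\ell^2(\mathcal A)$ write $\mathbf c[u]=\sum_\alpha\mathbf c_\alpha\bigotimes_iu_{\alpha_i}$. Let $u,u'$ be tame with $u_0=u_0'$. Applying Lemma 5 to their four Gram matrices gives
$$\|\mathbf c[u]\|\le C\|\mathbf c\|,\qquad\|\mathbf c[u]-\mathbf c[u']\|^2\le C\big(\max_j\|u_j-u'_j\|+d^{-1/2}\big)\|\mathbf c\|^2.\tag{6}$$

### 3.2 Compactness

**Lemma 6.** If $U=U_d$ satisfies $|U|\le1$ and $\mathcal E(U)=O(1)$, then $\lim_{R\to\infty}\limsup_d\|U-\mathcal P_RU\|_\pi=0$.

*Proof.* Fix $N$. By (3), used with $1$ and with $N$,
$$0\le K^2\le B:=1-c\sigma^2(1-\Pi_1)-c\sigma^2N^2(1-\Pi_N).$$
Tensor powers preserve the order of positive operators. By (5) and $1-x^2\le2(1-x)$, it follows that $\langle U,(1-B^{\otimes d})U\rangle\le C/d^2$ in $L^2(\hat f^{\otimes d})$.

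Choose an orthonormal basis $u_0=1,\dots,u_{N-1}$ of the range of $\Pi_N$. Let $W=\mathbf c[u]$ be the projection of $U$ in $L^2(\hat f^{\otimes d})$ onto the span of tensors with at most $N^2$ nonconstant factors. Then $\|\mathbf c\|\le1$. On the orthogonal complement of this span,
$$B^{\otimes d}\le(1-c\sigma^2)^{N^2}\le1-c\sigma^2N^2/2.$$
Thus $\|U-W\|_{L^2(\hat f^{\otimes d})}\le C/N$. By (2) and Cauchy–Schwarz, $\|U-W\|_{L^1(\pi)}\le C/N$.

By (2), the family $u$ is tame in $L^2(f)$. It lies in a bounded subset of a fixed finite-dimensional space. Let $u_j'$ be the $L^2(f)$-projection of $u_j$ onto $\operatorname{span}(e_0,\dots,e_n)$, and let $W'=\mathbf c[u']$. By (6), we can choose $n=n(N)$ so that $\|W-W'\|_\pi\le1/N$ for large $d$. Moreover, $W'\in\mathcal H_{N^2\lambda_n}$ and $\|W'\|_\pi\le C_N$. Since $S_s^{\otimes d}$ contracts $L^1(\pi)$ and $|U|\le1$,
$$(1-e^{-1})\|U-\mathcal P_RU\|_\pi^2\le\langle U,(1-S_{1/R}^{\otimes d})U\rangle_\pi\le C/N+C_N/R.$$
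Let $R\to\infty$ and then $N\to\infty$. ∎

### 3.3 Identification of the limit

**Lemma 7.** Let $U$ be as in Lemma 6, fix $R$, and let $V=V_d\in\mathcal H_R$ have norm at most $1$. Then $\mathcal E(U,V)-\kappa\langle U,L_dV\rangle_\pi\to0$.

*Proof.* Write $V=\sum\mathbf c_\alpha e_\alpha$. Fix $\xi$, put $w=w_\xi$, and let
$$\mathcal E_\xi=\tfrac12\int\nabla U\,\nabla V\,w^{\otimes d}\,d\rho^{\otimes d}.$$
By (5), $\mathcal E(U,V)=\mathbb E\mathcal E_\Xi$.

*Step 1: replace the gradient by a flow.* Put
$$\bar e_j=\tfrac12(e_j(x)+e_j(y)),\qquad\theta_j=\tfrac{lz}2(\varphi_j(x)+\varphi_j(y)).$$
In $H=L^2(I^2,\rho/w_*)$ consider the families
$$u=\big(w;\ we_j(y),\ w\nabla e_j,\ we_j(x)\big),\qquad u'=\big(w;\ w\bar e_j,\ \theta_j,\ w\bar e_j\big),$$
where $j$ ranges over $0<\lambda_j\le R$ and the zeroth element is $w$.

Both families are tame. Indeed, $|w|^2/w_*=f(x)\vee f(y)$, so (1) and $\int fe_j=0$ handle all elements except $w\nabla e_j$ and $\theta_j$. These two are bounded by $C|z|$. Antisymmetry and (1) give
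$$\langle w\nabla e_j,w\rangle_H=0,\qquad|\langle\theta_j,w\rangle_H|=\Big|\int\theta_j\,(w/w_*-1)\,d\rho\Big|=O(1/d).$$

The differences between corresponding elements of $u$ and $u'$ tend to zero in $H$. For the middle elements, both $w\nabla e_j$ and $\theta_j$ converge to $lz\varphi_j(x)$ for almost every $(x,z)$, and dominated convergence applies. For the others, use that $e_j$ is Lipschitz.

The identity
$$\nabla e_\alpha=\sum_{i:\alpha_i\ne0}\ \prod_{r<i}e_{\alpha_r}(y_r)\cdot\nabla e_{\alpha_i}(x_i,y_i)\cdot\prod_{r>i}e_{\alpha_r}(x_r)$$
writes $w^{\otimes d}\nabla V$ as $\tilde{\mathbf c}[u]$ with $\|\tilde{\mathbf c}\|\le C$. By (6), this function is bounded in $H^{\otimes d}$ and is within $o(1)$ of
$$\Theta=\tilde{\mathbf c}[u']=\sum_\alpha\mathbf c_\alpha\sum_{i:\alpha_i\ne0}\theta_{\alpha_i}(x_i,y_i)\prod_{r\ne i}(w\bar e_{\alpha_r})(x_r,y_r).$$
By (5), $\int(\nabla U)^2\,d(w_*\rho)^{\otimes d}=O(1)$. Cauchy–Schwarz therefore gives
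$$\mathcal E_\xi=\tfrac12\int\nabla U\,\Theta\,d\rho^{\otimes d}+o(1).$$
It also gives $|\mathcal E_\xi|\le C$ uniformly in $\xi$, because $|w_\xi|$ does not depend on $\xi$.

*Step 2: compute the divergence.* Since $\Theta(y,x)=-\overline{\Theta(x,y)}$,
$$\tfrac12\int\nabla U\,\Theta\,d\rho^{\otimes d}=\operatorname{Re}\int U(x)\sum_\alpha\mathbf c_\alpha\sum_{i:\alpha_i\ne0}A_{\alpha_i}(x_i)\prod_{r\ne i}E_{\alpha_r}(x_r)\,\pi(dx),$$
where
$$A_j(x)=-\frac d{f(x)}\int_I\theta_j\,q_\sigma(y-x)\,dy,\qquad E_j(x)=\frac1{f(x)}\int_Iw\bar e_j\,q_\sigma(y-x)\,dy.$$
The $E_j$ are bounded, and (1) gives $\int|E_j-e_j|=O(1/d)$, including for $j=0$. Since $\mathbb EZ=0$,
$$A_j(x)=-\frac{ld}{2f(x)}\Big\{\mathbb E\big[Z(\varphi_j(x+\sigma Z)-\varphi_j(x))\big]-\varphi_j(x)\,\mathbb E[Z;\,x+\sigma Z\notin I]\Big\}.$$
On the event $x+\sigma Z\notin I$ we have $|\varphi_j(x)|\le C\sigma|Z|$. Hence $A_j$ is uniformly bounded and converges almost everywhere to $-\frac{l^2v}2\varphi_j'/f=\frac{l^2v}2\lambda_je_j$. Also $\int fA_j=0$ by antisymmetry.

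The families $(E_0;E_j,A_j)$ and $(E_0;E_0e_j,\frac{l^2v}2\lambda_jE_0e_j)$ are therefore tame in $L^2(f)$, and their differences tend to zero. By (6),
$$\mathcal E_\xi=\tfrac{l^2v}2\operatorname{Re}\langle U,E_0^{\otimes d}L_dV\rangle_\pi+o(1),\qquad\|E_0^{\otimes d}L_dV\|_\pi=O(1).\tag{7}$$
Here $E_0^{\otimes d}$ acts by multiplication.

*Step 3: average the multiplier.* Let $F=f^{1/2+i\xi}1_I$, a function of bounded variation on $\mathbb R$. As $s\to0$, dominated convergence gives
$$\frac{\|F(\cdot+s)-F\|^2_{L^2(\mathbb R)}}{|s|}=\iint\Big(1-\frac{|x-x'|}{|s|}\Big)_+dF(x)\,d\bar F(x')\longrightarrow2\Psi(\xi),$$
and the left side is bounded in $s$. Therefore
$$\int fE_0=\int w\,d\rho=1-\tfrac12\mathbb E\|F(\cdot+\sigma Z)-F\|_{L^2(\mathbb R)}^2=1-\frac{lm\Psi(\xi)+o(1)}d.\tag{8}$$

The matrix $G_{ij}=\int fe_ie_jE_0$ equals $\delta_{ij}+O(1/d)$, so $|G-G_{00}\mathrm{Id}|_d\to0$. By Lemma 5 and (8), for each fixed $R'$,
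$$\big\|\mathcal P_{R'}\big(E_0^{\otimes d}-e^{-lm\Psi(\xi)}\big)\mathcal P_{R'}\big\|\to0.$$
In (7), split $U=\mathcal P_{R'}U+(U-\mathcal P_{R'}U)$ and let $R'\to\infty$, using Lemma 6. This gives
$$\mathcal E_\xi-\tfrac{l^2v}2e^{-lm\Psi(\xi)}\langle U,L_dV\rangle_\pi\to0.$$
Averaging over $\Xi$ by bounded convergence proves the lemma. ∎

### 3.4 Conclusion

By (5) and (8), $\pi(J)=\mathbb E(\int w_\Xi\,d\rho)^d\to a(l)$.

The characteristic function of $Z$ takes values in $[-\beta,1]$ for some $\beta\in(0,1)$, and so does any product of its values. Apply Plancherel's theorem to $U\pi^{1/2+i\xi}$ and use (5). This gives
$$\langle U,PU\rangle_\pi\ge\int U(x)U(y)\,dQ\ge-\beta\|U\|_\pi^2.$$
Take any sequence $F=F_d$ with $|F|\le1$, and put $U_n=P^nF$. The spectral theorem gives $\mathcal E(U_n)\le d^2(1/(2n)+2\beta^{2n})\le Cd^2/n$.

Fix $R$ and $\delta\in(0,t)$, and let $n_0=\lceil\delta d^2\rceil$. Lemma 7, applied to the worst $n$ and $V$ for each $d$, shows that uniformly for $n_0\le n\le n_d$,
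$$\mathcal P_RU_{n+1}=(1-\kappa L_d/d^2)\mathcal P_RU_n+o(d^{-2})\quad\text{in }L^2(\pi).$$
For unit $V\in\mathcal H_R$, Step 1 gives $\mathcal E(V)\le\|w^{\otimes d}\nabla V\|^2_{H^{\otimes d}}\le C_R$. Hence
$$\|(1-P^{n_0})V\|_\pi^2\le2n_0\mathcal E(V)/d^2\le C_R\delta.$$
By duality, $\|\mathcal P_R(U_{n_0}-F)\|_\pi\le C_R\sqrt\delta$. Iterating the recursion and letting $\delta\to0$ yields $\mathcal P_R(U_{n_d}-S_{\kappa t}^{\otimes d}F)\to0$.

Finally let $R\to\infty$, using Lemma 6 and $\|(1-\mathcal P_R)S_{\kappa t}^{\otimes d}F\|_\pi\le e^{-\kappa tR}$. ∎

## 4. Proof of Corollary 2

(a) Truncate the initial density at a fixed level and apply Theorem 1 to it. Both operators are self-adjoint and contract $L^1(\pi)$, so the truncation error is uniformly small.

(b) Iterating Theorem 1 gives convergence of the finite-dimensional distributions. For tightness we use the forward–backward decomposition of [14]. Put $x_n=X_{n,1}$ and $B(x)=\mathbb E[x_1-x_0\mid X_0=x]=O(\sigma)$. Then
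$$2(x_n-x_0)=\sum_{j<n}\big(x_{j+1}-x_j-B(X_j)\big)-\sum_{j<n}\big(x_j-x_{j+1}-B(X_{j+1})\big)+O(\sigma).$$
The first sum is a martingale whose increments have conditional variance at most $\sigma^2v$. Its largest jump in $O(d^2)$ steps tends to zero in probability, since $v<\infty$. By Aldous's criterion it is tight, with continuous limits. On any finite horizon, reversibility shows that the second sum read backwards has the same law as the first. Tightness follows.

(c) Since $\Psi\ge f^*>0$, the function $l^2a(l)$ vanishes at $0$ and at $\infty$, so it has a maximiser. By Hölder's inequality, $\psi=-\log a$ is concave with $\psi(0)=0$. It is strictly concave unless $\Psi(\Xi)$ is almost surely constant. At a maximiser, $\psi(l)\ge l\psi'(l)=2$, with equality exactly in the constant case.

The function $\Psi$ is continuous, and the two endpoints contribute the constant $f^*$. An interior jump from $f_-$ to $f_+$ contributes
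$$\tfrac12(f_++f_-)-\sqrt{f_+f_-}\cos\big(\xi\log(f_+/f_-)\big).$$
Each such term is nonconstant and is minimal at $\xi=0$. So $\Psi$ is constant exactly when there is no interior jump. ∎

## 5. Cold starts: proof of Theorem 3(a) and (b)

Assume from now on the hypotheses of Theorem 3, and put $h=\sigma^2v/2$. As in [1], we use the chain $(\hat X_k)$ of accepted moves, with kernel $\hat P$. Its coordinates are exchangeable. Given this chain, the holding times $G_k$ are independent geometric variables with means $1/J(\hat X_k)$. The $k$th move occurs at time $T_k=\sum_{j<k}G_j$.

Put $\omega(x)=\mathbb P(x+\sigma Z\in I)$ and $\Omega(x)=\prod_i\omega(x_i)\ge2^{-b(x)}$. Every proposal inside the cube has $|g(y_i)-g(x_i)|\le C\sigma$. It follows that $\hat f=f\omega(1+O(\sigma))$ and
$$J\asymp\Omega,\qquad\hat P(x,\cdot)\asymp K^{\otimes d}(x,\cdot),\qquad Q\asymp\nu^{\otimes d},\tag{9}$$
where $\asymp$ means that the ratio or density lies in $[c,C]$.

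### 5.1 Comparison with independent coordinates

The function $s\mapsto\log(1\wedge e^s)$ is Lipschitz. So under $\hat P(x,dy)$, the law of $y_i$ given all the other $y_j$ has density within $C_1\sigma$ of $1$ with respect to $K(x_i,\cdot)$. Call a Markov kernel on $I$ *admissible* if its density with respect to $K$ is within $2C_1\sigma$ of $1$. For bounded $\psi\ge0$, define
$$B_\pm\psi(x)=K\psi(x)\pm C_1\sigma\int|\psi(y)-K\psi(x)|\,K(x,dy).$$
Then $B_\pm\psi=K'\psi$ for an admissible $K'$ depending on $\psi$. Its density is $1\pm C_1\sigma(s-\bar s)$, where $s=\operatorname{sign}(\psi(y)-K\psi(x))$ and $\bar s$ is the mean of $s$ under $K(x,\cdot)$.

The conditional mean of $\psi(y_i)$ given the other coordinates lies between $B_-\psi(x_i)$ and $B_+\psi(x_i)$. Removing one factor at a time, and then iterating in time, gives for bounded $\psi_i\ge0$
$$\prod_iB_-^n\psi_i(x_i)\le\hat P^n\Big(\bigotimes_i\psi_i\Big)(x)\le\prod_iB_+^n\psi_i(x_i).\tag{10}$$

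If $u\in C^2(I)$ and $u'(0)=u'(1)=0$, every admissible $K'$ satisfies
$$|K'u-u|\le C_u\sigma^2.\tag{11}$$
In $\mathcal B$ this holds because the increments of $u$ are $O(\sigma^2)$. Elsewhere it follows from the symmetry of $q$.

Take $\gamma(x)=3x^2-2x^3$, a homeomorphism of $I$. By (11) and Burkholder's inequality,
$$\mathbb E\big(\gamma(y_{j+r})-\gamma(y_j)\big)^4\le C(\sigma^2r)^2\qquad(r\le\sigma^{-2}).\tag{12}$$
This holds for any chain $(y_j)$ with admissible kernels. It also holds for each coordinate of $\hat X$, whose one-step conditional laws satisfy the same density bound.

**Lemma 8.** Let $T$ be a product of $n\ge1$ admissible kernels. Then

1. $\|T\|_{1\to\infty}\le C(1+1/(\sigma\sqrt n))$;
2. $\|T-K^n\|_{1\to1}\le C(\sigma^2n)^{1/4}$ if $n\le\sigma^{-2}$;
3. $\int T1_{\mathcal B}\,d\mu\le C\sigma$.

*Proof.* The spectral theorem gives $D(K^{j-1}u)\le\|u\|_2^2/j$. For $1\le j\le\sigma^{-2}$, apply (4) to $K^{j-1}u$ with $N=\lfloor1/(\sigma\sqrt j)\rfloor$. This gives $\|K^j\|^2_{2\to\infty}\le C/(\sigma\sqrt j)$. Using duality, splitting $j$ in halves, and $\|K\|_{1\to\infty}\le C/\sigma$, we obtain
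$$\|K^j\|_{1\to2}^2+\|K^j\|_{1\to\infty}\le\frac C{\sigma\sqrt j},\qquad D(K^j\chi)\le\frac{C\|\chi\|_1^2}{\sigma j^{3/2}}.\tag{13}$$

For admissible $K'$, Cauchy–Schwarz gives $\|(K'-K)u\|_2\le C\sigma D(u)^{1/2}$. Also $|(K'-K)u|\le C\sigma K|u|$. Hence
$$\|(K'-K)K^j\|_{1\to2}\le C\sigma^{1/2}(j+1)^{-3/4}\qquad(0\le j\le\sigma^{-2}).$$
For $T=K_n\cdots K_1$, insert this bound in
$$T-K^n=\sum_{j<n}K_n\cdots K_{j+2}\,(K_{j+1}-K)K^j.$$
Let $A_1$ and $A_2$ be the suprema of $\|T\|_{1\to1}$ and $\sigma\sqrt n\|T\|_{1\to\infty}$ over all products of length $n\le\sigma^{-2}$. Both are finite for fixed $d$. Jensen's inequality gives $\|T\|^2_{2\to2}\le\|T\|_{1\to1}$ and $\|T\|^2_{2\to\infty}\le\|T\|_{1\to\infty}$. Therefore
$$\|T-K^n\|_{1\to1}\le CA_1^{1/2}(\sigma^2n)^{1/4},$$
$$\|T\|_{1\to\infty}\le\frac C{\sigma\sqrt n}+CA_2^{1/2}\sum_{j\le n-2}(n-j-1)^{-1/4}(j+1)^{-3/4}.$$
In the second bound, the term $j=n-1$ is at most $C\sigma\|K^n\|_{1\to\infty}$ and has been absorbed. The last sum is bounded. Thus $A_i\le C+CA_i^{1/2}$, so $A_1,A_2\le C$. This proves 2, and proves 1 for $n\le\sigma^{-2}$. Longer products satisfy 1 because Markov kernels contract the supremum norm.

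Assertion 3 follows from 1 when $n>\sigma^{-2}$. For shorter products, 2 handles the part of $\mu$ near the endpoints. It remains to bound $T1_{\mathcal B}(x)=\mathbb P(y_n\in\mathcal B)$ for a chain with admissible kernels started at $x\in[\eta,1-\eta]$, where $\eta>0$ is fixed.

Put $n_i=\lfloor2^{-i}n\rfloor$ and $\delta_i=\gamma(y_{n-n_{i+1}})-\gamma(y_{n-n_i})$, for those $i\ge0$ with $n_i\ge1$. On $\{y_n\in\mathcal B\}$ we have $|\sum\delta_i|\ge c$, so Hölder's inequality gives $1\le C\sum2^i\delta_i^4$. By 1, the conditional probability of this event at time $n-n_{i+1}$ is at most $C/\sqrt{n_i}$; this is trivial if $n_{i+1}=0$. By (12),
$$\mathbb P(y_n\in\mathcal B)\le C\sum_i2^i\sigma^4n_i^{3/2}\le C\sigma^4n^{3/2}\le C\sigma.\qquad∎$$

Apply (10) with $\psi_i=1+(e^\theta-1)1_{\mathcal B}$. Lemma 8 gives
$$\sup_{k\ge0}\mathbb Ee^{\theta b(\hat X_k)}\le\exp(Ce^\theta)\qquad(\theta>0).\tag{14}$$
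The states $X_0,\dots,X_n$ are among $\hat X_0,\dots,\hat X_n$. A union bound with $\theta>A/\varepsilon$ **proves (a)**.

We record two further consequences. By (9) and (14), all moments of $1/J(\hat X_k)$ are bounded uniformly in $d$ and $k$. By (10) and Lemma 8, the density of $\hat X_{k,1}$ is at most $C(s_0)$ whenever $hk\ge s_0>0$.

### 5.2 The drift

Fix $e=e_j$ and $\lambda=\lambda_j$ with $j\ge1$. Then $e''+g'e'=-\lambda e$, so $e\in C^3$, and $e'(0)=e'(1)=0$. Put
$$\epsilon_i(x)=\int e(y_i)\,\hat P(x,dy)-(1-h\lambda)e(x_i).$$

**Lemma 9.** $\sum_i\epsilon_i(x)^2\le C\sigma^4(1+b(x))^2$.

*Proof.* By (11), the indices with $x_i\in\mathcal B$ contribute at most $C\sigma^4b$. Call the other indices interior. Let $\hat{\mathbb E}$ denote expectation for an accepted step from $x$. For interior $i$ we have $\hat{\mathbb E}Z_i^2=v+O(\sigma)$, so Taylor's formula gives
$$\epsilon_i=\sigma e'(x_i)\big(\hat{\mathbb E}Z_i-\tfrac12\sigma vg'(x_i)\big)+O(\sigma^3).$$

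Let $\mathbb E_0$ refer to the proposal conditioned to lie in the cube. Under it the interior $Z_i$ are independent with density $q$. Put $S=\sigma\sum_{\rm int}g'(x_i)Z_i$. The log acceptance ratio is $S+O(\sigma(1+b))$, and $\mathbb E_0S^4\le C\sigma^2$. The acceptance probability is therefore
$$W=1+\tfrac12S-\tfrac12|S|+R,\qquad\mathbb E_0R^2\le C\sigma^2(1+b)^2.$$
In particular,
$$\mathbb E_0W=J/\Omega\ge c,\qquad 0\le1-J/\Omega\le Cd^{-1/2}(1+b).\tag{15}$$

Flipping all interior signs shows that $\mathbb E_0[Z_i|S|]=0$. Hence $\mathbb E_0[Z_iW]=\frac12\sigma vg'(x_i)+\mathbb E_0[Z_iR]$. Bessel's inequality gives $\sum_{\rm int}\mathbb E_0[Z_iR]^2\le v\,\mathbb E_0R^2$. Since $\hat{\mathbb E}Z_i=\mathbb E_0[Z_iW]/\mathbb E_0W$, (15) yields
$$\sum_{\rm int}\big(\hat{\mathbb E}Z_i-\tfrac12\sigma vg'(x_i)\big)^2\le C\sigma^2(1+b)^2.\qquad∎$$

**Limit of the chain of accepted moves.** Exchangeability, Lemma 9 and (14) give $\mathbb E|\epsilon_i(\hat X_k)|\le C\sigma^2d^{-1/2}$. Fix $r$ and let $F=\prod_{i\le r}e_{\alpha_i}(x_i)$. A product of increments of two or more factors has conditional mean $O(\sigma^3)$: condition on all but one coordinate and apply (11). Consequently
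$$\mathbb E\big|\hat PF-(1-h\lambda_\alpha)F\big|(\hat X_k)=o(h)\quad\text{uniformly in }k.$$
Summing in time gives $\mathbb E|\hat P^nF-S_s^{\otimes r}F|(\hat X_k)\to0$ whenever $hn\to s$. By density this extends to all $F\in C(I^r)$, which identifies the finite-dimensional limits. Tightness follows from (12). Thus
$$\big(\hat X_{\lfloor s/h\rfloor,i}\big)_{s\ge0,\ i\le r}\ \Longrightarrow\ r\text{ independent copies of }Y.\tag{16}$$

**Linear statistics.** Put $M_j(x)=d^{-1/2}\sum_ie_j(x_i)$ and
$$R_k=M_j(\hat X_k)-(1-h\lambda_j)^k\sqrt d\,\mu(e_j).$$
Then $\mathbb ER_0^2\le C$. The difference $R_{k+1}-(1-h\lambda_j)R_k$ is a drift term plus a martingale difference. The drift has $L^2$ norm $O(\sigma^2)$, by Lemma 9 and (14). The martingale difference has conditional variance $O(\sigma^2)$, by (9). Solving the recursion gives
$$\sup_k\mathbb ER_k^2\le C_j,\qquad\mathbb E\max_{k\le n}|R_k|\le C_j(1+\sigma^2n),\tag{17}$$
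where the second bound uses summation by parts and Doob's inequality.

The series $p_s/f=\sum_je^{-\lambda_js}\mu(e_j)e_j$ shows that $p_s/f$ is bounded and Lipschitz, uniformly for $s\ge s_0>0$. It also shows that $\Lambda$ is uniformly continuous on $[s_0,\infty)$ and that $\Lambda(s)\to1/a(l)$ as $s\to\infty$. For every fixed bounded measurable $\psi$,
$$\sup_{hk\ge s_0}\mathbb E\Big|\frac1d\sum_i\psi(\hat X_{k,i})-\int\psi\,p_{hk}\Big|\to0.\tag{18}$$
For eigenfunctions this follows from (17). The general case follows by $L^1$ approximation, since the marginal densities are bounded.

### 5.3 The clock

**Lemma 10.** The function $\Lambda$ is bounded. If $k=k_d$ satisfies $\liminf hk>0$, then
$$\frac{T_k}k-\frac1{hk}\int_0^{hk}\Lambda\longrightarrow0\quad\text{in probability.}$$

*Proof.* Put $\chi=d(1/\omega-1)$. Then $\|\chi\|_1\le C$ and $1/\Omega=\prod_i(1+\chi(x_i)/d)$. Fix $s_0>0$ and an integer $N$, and let
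$$n=2\lfloor1/(2N\sigma^2)\rfloor,\qquad\psi=\Pi_NK^n\chi.$$
Thus $0\le\psi\le CN$. By (10), $\hat P^n(1/\Omega)$ lies between two functions of the form $\prod_i(1+T\chi(x_i)/d)$, with $T$ a product of $n$ admissible kernels. By Lemma 8, (3) and (13),
$$\|T\chi-K^n\chi\|_1+\|K^n\chi-\psi\|_1\le CN^{-1/4}.$$
Use the bounded marginal densities, and apply (18) to the $N$ cell indicators. Uniformly for $hk\ge s_0$,
$$\mathbb E\Big|\log\hat P^n(1/\Omega)(\hat X_k)-\int\psi\,p_{hk}\Big|\le C(s_0)N^{-1/4}+o(1).$$

To evaluate the integral, let $u=p_s/f$ with $s\ge s_0$. Then $D(u)\le C\sigma^2$ and $\|(1-K^2)u\|_\infty\le C\sigma$. Telescoping in steps of two and using (13),
$$|\langle K^n\chi-\chi,u\rangle|\le C\sigma+\sum_{1\le j<n}D(K^j\chi)^{1/2}D(u)^{1/2}\le C(s_0)N^{-1/4}.$$
Each half of $\mathcal B$ contributes $\sigma m/2$ to $\int(1-\omega)$. Hence
$$\langle\chi,u\rangle=(1+O(\sigma))\,d\int(1-\omega)p_s=\log\Lambda(s)+o(1).$$
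So $|\int\psi p_s-\log\Lambda(s)|\le C(s_0)N^{-1/4}+o(1)$, uniformly for $s\ge s_0$.

By (14) and Jensen's inequality, $\hat P^n(1/\Omega)(\hat X_k)$ has bounded moments of every order, so we may exponentiate these estimates. By (14) and (15), we may also replace $\Omega$ by $J$. The result is
$$\lim_{N\to\infty}\limsup_d\sup_{hk\ge s_0}\Big\|\mathbb E\big[J(\hat X_{k+n})^{-1}\mid\hat X_k\big]-\Lambda(h(k+n))\Big\|_{L^2}=0.\tag{19}$$
Taking expectations and using (14) bounds $\Lambda$ by a constant independent of $s_0$.

Set $\Lambda(0)=1$. The variables $\zeta_j=G_j-\Lambda(hj)$ are bounded in $L^2$. If $j\ge i+n$ and $h(j-n)\ge s_0$, conditioning at step $j-n$ bounds $|\mathbb E\zeta_i\zeta_j|$ by $C$ times the supremum in (19). The remaining pairs $i\le j<k$ form a proportion at most $C(N^{-1}+s_0)/(hk)$ of all pairs. Let $d\to\infty$, then $N\to\infty$, then $s_0\to0$. We obtain $k^{-1}\sum_{j<k}\zeta_j\to0$ in $L^2$, and a Riemann sum finishes the proof. ∎

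By Lemma 10, $T_{\lfloor s/h\rfloor}/d^2\to\frac2{l^2v}\int_0^s\Lambda$ in probability. Monotonicity makes the convergence locally uniform. The limit is continuous, strictly increasing and unbounded, so the inverse clocks converge locally uniformly to $\tau$. Together with (16), this **proves (b)**.

## 6. Cutoff: proof of Theorem 3(c)

### 6.1 Entropy inequalities

Let $\Phi(s,t)=s\log(s/t)-s+t\ge(\sqrt s-\sqrt t)^2$. For $u\ge0$,
$$\operatorname{Ent}u=\inf_{t>0}\int\Phi(u,t)\hat f,\qquad\operatorname{Ent}u-\operatorname{Ent}Ku=\min_{\tilde u\ge0}\int\Phi(u(x),\tilde u(y))\,d\nu,\tag{20}$$
and the minimum is attained at $Ku$. The same formulas hold for every reversible kernel. Comparing the entropy drop with a Dirichlet form, as we do next, goes back to [15].

**Lemma 11.** Let $u$ be a probability density with respect to $\hat f$, of finite entropy, and put $\mathcal I=\sigma^{-2}(\operatorname{Ent}u-\operatorname{Ent}Ku)$. Then $\operatorname{Ent}u\le C\mathcal I$. Moreover, for every $\varepsilon>0$ there are $r$ and $C_\varepsilon$ such that, for large $d$ and all such $u$,
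$$\operatorname{Ent}u\le\varepsilon\mathcal I+C_\varepsilon\Big(\sigma^2+\sum_{j=1}^r\langle u,e_j\rangle^2\Big).$$

*Proof.* By (20) and the symmetry of $\nu$, both $D(\sqrt u)$ and $D(\sqrt{Ku})$ are at most $\sigma^2\mathcal I$. By (4) with $N=1$, $\|Ku\|_\infty\le C(1+\mathcal I)$. Since $D$ is the Dirichlet form of $K^2$, we have $D(Ku)\le4\|Ku\|_\infty D(\sqrt{Ku})$. Put $U=Ku-1$. Then (3) gives
$$\|U-\Pi_NU\|_2^2\le C\mathcal I(1+\mathcal I)/N^2.$$
Also,
$$\operatorname{Ent}u=\sigma^2\mathcal I+\operatorname{Ent}Ku\le\sigma^2\mathcal I+\min\{\log(C(1+\mathcal I)),\ \|U\|_2^2\}.$$
Taking $N=1$ proves the first assertion.

The logarithmic bound proves the second assertion when $\mathcal I$ exceeds a constant depending on $\varepsilon$. Below that constant, choose $N=N(\varepsilon)$ so that $\|U-\Pi_NU\|_2^2\le\varepsilon\mathcal I/4$. Approximating the $N$ cell indicators in $L^2$ by finite combinations of eigenfunctions gives
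$$\|\Pi_NU\|_2^2\le\tfrac12\|U\|_2^2+C_\varepsilon\sum_{j=1}^r\langle U,e_j\rangle^2.$$
Finally, $\langle U,e_j\rangle=\langle u,Ke_j\rangle-\langle1,e_j\rangle=\langle u,e_j\rangle+O(\sigma)$. Combining these bounds proves the lemma. ∎

We pass to $d$ coordinates using the chain rule and exchangeability, in the spirit of [16]. Let $(x_1,\dots,x_d)$ be exchangeable, with bounded density $F$ relative to $\hat f^{\otimes d}$. Let $u_i$ be the conditional density of $x_i$ given $x_1,\dots,x_{i-1}$. The chain rule and convexity give
$$\operatorname{Ent}F=\sum_i\mathbb E\operatorname{Ent}u_i,\qquad\operatorname{Ent}K^{\otimes d}F\le\sum_i\mathbb E\operatorname{Ent}Ku_i.$$
By exchangeability, $\langle u_i,e_j\rangle$ is the conditional mean of the average of $e_j(x_i),\dots,e_j(x_d)$. Also $(d-1)\mathbb E[e_j(x_1)e_j(x_2)]\le\mathbb EM_j^2$. Jensen's inequality therefore gives
$$\mathbb E\langle u_i,e_j\rangle^2\le\frac{C_j}{d-i+1}+\frac2d\,\mathbb EM_j^2.$$
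Summing Lemma 11 over $i$ yields
$$\operatorname{Ent}F\le\varepsilon\sigma^{-2}\big(\operatorname{Ent}F-\operatorname{Ent}K^{\otimes d}F\big)+C_\varepsilon\int\Big(\log d+\sum_{j=1}^rM_j^2\Big)F\hat f^{\otimes d}.\tag{21}$$
The same inequality holds with $\varepsilon$ replaced by $C$ and the last term omitted.

Both inequalities are homogeneous in $F$. The kernel $\hat P$ is reversible for $\hat\pi=J\pi/\pi(J)$, and its stationary pair law is $Q/\pi(J)\asymp\nu^{\otimes d}$. By the variational formulas (20), both inequalities transfer to $(\hat P,\hat\pi)$ at the cost of a constant factor independent of $\varepsilon$. This is the Holley–Stroock argument [17].

### 6.2 Upper bound

Let $H_k$ be the relative entropy of the law of $\hat X_k$ with respect to $\hat\pi$. By (9), $\hat X_1$ has density at most $(Cd)^d$ with respect to $\hat\pi$, so $H_1\le Cd\log d$. By (17),
$$\mathbb EM_j(\hat X_k)^2\le C_j(1+de^{-2\lambda_*hk}).$$
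Choosing $\varepsilon$ small in the transferred form of (21) gives
$$H_{k+1}\le(1-3\lambda_*h)H_k+Ch\big(\log d+de^{-2\lambda_*hk}\big).$$
Put $s_d=\log d/(2\lambda_*)$. Iteration gives $H_{\lceil s_d/h\rceil}\le C\log d$. The other transferred inequality gives $H_{k+1}\le(1-c\sigma^2)H_k$.

Let $1<\theta'<\theta$, $k=\lceil\theta's_d/h\rceil$ and $n=\lfloor\theta t_d\rfloor$. Then $H_k\to0$. By Pinsker's inequality, the law of $\hat X_k$ is within $o(1)$ of $\hat\pi$ in total variation. Since $\Lambda(\infty)=1/a(l)$ and $ha(l)=\kappa/d^2$, Lemma 10 gives $T_k/t_d\to\theta'$. So for every fixed $t>0$, we have $n-T_k\ge td^2$ with probability tending to one.

To pass from $T_k$ to the deterministic time $n$, we use a maximal inequality, as in [18]. Starr's inequality [19] states that every Markov kernel $P$ reversible for a probability $\pi$ satisfies
$$\Big\|\sup_{j\ge0}|P^{2j}F|\Big\|_{L^2(\pi)}\le2\|F\|_{L^2(\pi)}.$$
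Applying it also to $PF$ covers odd powers.

Take $F=1_A-\pi(A)$. We use in turn the strong Markov property at $T_k$, the bound $\hat\pi\le C\pi$ with Starr's inequality, and Theorem 1. Uniformly in $A$,
$$|\mathbb EF(X_n)|\le\int\sup_{j\ge td^2}|P^jF|\,d\hat\pi+o(1)\le C\|P^{\lfloor td^2\rfloor}F\|_\pi+o(1)\le Ce^{-\kappa\lambda_1t}+o(1).$$
Letting $t\to\infty$ proves the upper bound.

### 6.3 Lower bound

We use an eigenfunction as a distinguishing statistic, as in Wilson's method [20]. Let $0<\theta<\theta'<1$, with $k$ and $n$ defined as above. Choose $j$ with $\lambda_j=\lambda_*$ and $\mu(e_j)\ne0$.

By Lemma 10, $X_n$ is one of $\hat X_0,\dots,\hat X_k$ with probability tending to one. By (17),
$$\min_{i\le k}|M_j(\hat X_i)|\ge c\,d^{(1-\theta')/2}-O_{\mathbb P}(\log d).$$
Thus $|M_j(X_n)|\to\infty$ in probability. Under $\pi$, the statistic $M_j$ has mean zero and variance one. The total-variation distance therefore tends to one. ∎
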